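# Discrete time steps in the coherent state path integral of a fermionic pair condensate: volume-independent error bounds and a criterion for spurious symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mieck's nonlinear sigma model for a fermionic pair condensate rests on a normal-ordered path integral with a finite time step τ. This step is not unitary, and its defect grows with the volume. We determine when the integral nevertheless describes a large system. For the vacuum, for all product states on the coset SO(4)/U(2), and for summable quasi-free states, every contour correlation function has an error of at most $C\tau e^{Ct}$, uniformly in the volume. This holds at every coupling and every time, and for any absolutely summable long-ranged potential. Among quartic Hamiltonians, neither the order in τ nor the exponential growth can be improved. For general initial states, intensive observables converge uniformly in the volume if and only if macroscopic fluctuations are exponentially unlikely. Phase-averaged pair condensates violate this condition. There an arbitrarily small time step breaks the symmetry spuriously, and we compute the crossover.

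## 1 Introduction

### 1.1 The problem of a finite time step in a large volume

Coherent states turn the time development of a second quantized Hamiltonian into a Grassmann integral. On the closed time contour, this integral is the usual starting point for nonlinear sigma models [2]. Mieck [1] constructed it for a pair condensate with a finite time step τ. Normal ordering places each conjugate field one step later than the field itself, and he followed this shift through the Hubbard–Stratonovich transformation and the coset decomposition. He treats the resulting non-hermitian action as exact and gives no error estimate.

A simple case shows that an estimate is needed. Let a pair seed $j$ be the only term in the Hamiltonian on $N_x$ sites. One step then multiplies the squared norm of the vacuum by $(1+\tau^2j^2)^{N_x}$. Estimates in the norm of Fock space therefore require $\tau N_x\ll1$, whereas symmetry breaking requires $N_x\to\infty$.

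The closest rigorous work is by Aretz and Salmhofer [3], who extend [4] to real time. They prove convergence of a related discretization at fixed volume, with a step error bound that is exponential in the volume. Their volume-independent bounds concern the limiting theory. They require a weak interaction, relative to a time-dependent decay constant of the free covariance. Local error bounds for product formulas [5] rely on unitary steps, and the usual Lieb–Robinson bounds fail for non-hermitian evolution [6].

We obtain two kinds of results.

- **Convergence.** For the initial state of [1], and for all local coset states, the error is first order in τ uniformly in the volume. Neither weak coupling nor short times are assumed (Theorem 1).
- **Its exact range of validity.** Theorem 2 characterizes the initial states for which the convergence of intensive observables is uniform in the volume. Theorem 3 identifies the weight that the time step induces on the coset and shows that it can create a false order parameter.

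Section 2 proves the error bound and its sharpness. Section 3 treats arbitrary initial states. The appendix verifies the criterion for all quasi-free states.

## 2 Coherent state path integral with a controlled time step

### 2.1 Hamiltonians, time contour and norms

We set $\hbar=1$. With $b_x=\psi_{x\downarrow}\psi_{x\uparrow}$ and the density $n_x$, the lattice Hamiltonian of [1] is

$$H=\sum_{x,y,s}h_{xy}\psi^\dagger_{xs}\psi_{ys}+\sum_{x,y}V_{xy}:\!n_xn_y\!:+\sum_x\big(j_x(t)b_x^\dagger+\text{h.c.}\big).\tag{2.1}$$

More generally, consider $N$ modes $\psi_\alpha$ and a hermitian operator

$$H(t)=\sum_m h_m(t)\,m,\qquad \max_\alpha\sum_{m\ni\alpha}|h_m(t)|\le\lambda .\tag{2.2}$$

Here $m=m^+m^-$ is a normal-ordered monomial of even degree between 2 and $q$, with creators $m^+$ and annihilators $m^-$. The notation $m\ni\alpha$ means that $m$ involves mode α. The couplings are constant on each time step.

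The Hamiltonian (2.1) has $q=4$. Its λ is independent of the volume whenever $\sum_y(|h_{xy}|+|V_{xy}|)+|j_x|$ is bounded. We put $\Lambda=2^q\lambda$. Constants $c,C>0$ depend only on $q$ unless stated otherwise.

The Grassmann weight $\exp[-i\tau H(\psi^*(t+\tau),\psi(t))]$ is the normal symbol of $T(\tau)$, where

$$T(s)=\,:\!e^{-isH}\!:.$$

A backward step gives $T(\tau)^\dagger$. Let $t=M\tau$ be the turning point of the contour, and let $\mathcal T$ be the ordered product of the $M$ forward steps. For an even initial state ρ the path integral equals

$$Z_\tau=\operatorname{Tr}(\mathcal T\rho\,\mathcal T^\dagger).\tag{2.3}$$

For the vacuum this is Eq. (2.27) of [1], with the generating sources and the infinitesimal damping set to zero.

Source derivatives insert operators $\psi_\alpha$ or $\psi^\dagger_\alpha$ between the steps. We write $G_\tau$ for the trace with $k$ such insertions on either branch, divided by $Z_\tau$. We write $G$ for its value under the exact evolution $U$. An exact Hubbard–Stratonovich transformation does not change $G_\tau$, so our results apply to every exact self-energy or coset form of the integral.

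Introduce Majorana operators $\gamma_a$, $a=1,\dots,2N$, with $\gamma_a^2=1$, and their ordered products $\gamma_S$. For $O=\sum_S o_S\gamma_S$ define

$$\|O\|_*=\sum_S2^{|S|}|o_S|,\qquad \|O\|_{*a}=\sum_{S\ni a}2^{|S|}|o_S|,\qquad [\![O]\!]=\frac{|o_\emptyset|}{N}+\max_a\|O\|_{*a}.$$

The first norm is submultiplicative and dominates the operator norm $\|O\|$. Moreover,

$$\|AB\|_{*a}\le\|A\|_{*a}\|B\|_*+\|A\|_*\|B\|_{*a},\qquad \|O\|_*\le2N[\![O]\!].\tag{2.4}$$

### 2.2 The normal-ordered step as an implicit Euler scheme

Our first task is to express the step as an evolution with a small local perturbation. The operator

$$Q=H^2-:\!H^2\!:$$

gives its leading part. Wick corrections of this kind are known for Euclidean transfer matrices [7].

**Lemma 1.** For $0\le s\le c/\lambda$ there is an even operator $R(s)$ such that $i\partial_sT=(H+R)T$ and

$$[\![R(s)]\!]\le C\lambda^2s,\qquad [\![R(s)-isQ]\!]\le C\lambda^3s^2,\qquad[\![Q]\!]\le C\lambda^2 .$$

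*Proof.* For a normal-ordered polynomial $F$, let $F[u]$ be obtained by replacing each annihilator $\psi_\alpha$ by an odd operator $u_\alpha$. Let $\partial_\alpha$ be the left derivative with respect to $\psi_\alpha^\dagger$. Consider the implicit equation

$$u_\alpha=\psi_\alpha+is\,(\partial_\alpha H)[u].\tag{2.5}$$

We use the norm

$$|||u|||=\max\Big(\max_\alpha\|u_\alpha\|_*,\ \max_a\sum_\alpha\|u_\alpha\|_{*a}\Big).$$

On the ball $|||u-\psi|||\le1$, every factor of a monomial has $*$-norm at most 3. Hence $\|(\partial_\alpha H)[u]\|_*\le3^q\lambda$.

For the second part of the norm, (2.4) assigns the index $a$ to one factor, say that of mode β. Summing over the monomials containing β, and over their at most $q$ modes α, costs $q\lambda$. The remaining sum over β is bounded by $|||u|||$ or $|||\psi^\dagger|||$.

The same estimates apply to differences, after replacing one factor at a time. Thus $u\mapsto(\partial H)[u]$ has bound and Lipschitz constant $C\lambda$ on the ball. Also $[\![H[u]]\!]\le C\lambda$ there. By contraction, (2.5) has a solution that is analytic in a complex disc $|s|\le c/\lambda$.

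We claim that $D_\alpha=u_\alpha T-T\psi_\alpha$ vanishes. Normal ordering gives

$$[\psi_\alpha,T]=-is:\!(\partial_\alpha H)e^{-isH}\!:,\qquad :\!m\,e^{-isH}\!:\,=m^+Tm^-.$$

Combine these with (2.5). Then $D_\alpha$ is $is$ times a linear combination of terms $m^+(m^-[u]T-Tm^-)$, whose coefficients have absolute sum at most λ. Each bracket telescopes into at most $q$ products containing one $D_\beta$. Therefore

$$\max_\alpha\|D_\alpha\|\le C|s|\lambda\max_\alpha\|D_\alpha\|,$$

and $D=0$ for small $c$.

It follows that $i\partial_sT=\sum_m h_m\,m^+Tm^-=H[u]T$. Put $R=H[u]-H$. Expanding $T$ to second order gives $R(0)=0$ and $R'(0)=iQ$. Cauchy's estimates on a smaller disc finish the proof. ∎

Joining the steps, we obtain an invertible evolution $\mathcal T(s)$ with

$$i\partial_s\mathcal T=(H+R)\mathcal T,\qquad[\![R]\!]\le\varepsilon:=C\lambda^2\tau .\tag{2.6}$$

### 2.3 Propagation of local operators over arbitrary times

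Expansions in the norm $\|\cdot\|_*$ control only times of order $1/\lambda$. We need a norm that exploits the hermiticity of $H$. For $O$ of definite parity $(-1)^O$, set

$$\delta_aO=\tfrac12\big(\gamma_aO-(-1)^OO\gamma_a\big).$$

These are anticommuting graded derivations, and $\delta_a$ deletes $\gamma_a$ from a monomial. With $\delta_X=\prod_{a\in X}\delta_a$, define

$$|O|_r=\sum_Xr^{|X|}\|\delta_XO\| .$$

The Leibniz rule makes this norm submultiplicative. It also satisfies

$$|\gamma_S|_r=(1+r)^{|S|},\qquad\sum_a|\delta_aO|_r=\partial_r|O|_r,\qquad\|O\|\le|O|_r .$$

Multiple commutators have been estimated with geometric weights in [8, 9]. We instead let $r$ shrink with time, as in the abstract Cauchy–Kowalevski method [10].

**Lemma 2.** Let $H$ satisfy (2.2), let $R$ be even with $[\![R]\!]\le\varepsilon$, and let $\dot O=\pm i[H+R,O]$ with $O$ of definite parity.

(a) If $r(t)\in[0,1]$ solves $\dot r=-\Lambda r-2\varepsilon$, then $|O(t)|_{r(t)}$ does not increase. This includes the case $H=0$, $\Lambda=0$.

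(b) Suppose $\varepsilon\le\frac14\Lambda e^{-\Lambda t}$. Let $O^0$ solve the equation with $R=0$ and the same initial value. Then

$$\|O(t)\|\le|O(0)|_1,\qquad\|O(t)-O^0(t)\|\le\frac{4\varepsilon}{\Lambda}e^{\Lambda t}|O(0)|_1 .$$

*Proof.* Moving $O$ through a monomial one factor at a time gives the graded commutator

$$[\gamma_S,O\}=\sum_{a\in S}\pm2\,\gamma_{\{a'\in S:\,a'<a\}}\,(\delta_aO)\,\gamma_{\{a'\in S:\,a'>a\}}.\tag{2.7}$$

Consequently, for $r\le1$,

$$|[R,O]|_r\le2\varepsilon\,\partial_r|O|_r.\tag{2.8}$$

For the hermitian part, the Leibniz rule gives

$$\delta_X[H,O]=[H,\delta_XO]+\sum_{\emptyset\ne Y\subset X}\pm[\delta_YH,\delta_{X\setminus Y}O\}.$$

The first term generates a unitary conjugation and does not change $\|\delta_XO\|$. The Majorana coefficients of $H$ obey $\max_a\sum_{S\ni a}|H_S|\le\lambda$. By (2.7), the other terms, summed with weights $r^{|X|}$, are at most

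$$2\sum_S|H_S|\sum_{a\in S}\big((1+r)^{|S|-1}-1\big)|\delta_aO|_r\le\Lambda r\,\partial_r|O|_r .$$

Thus $\partial_t|O|_r\le(\Lambda r+2\varepsilon)\,\partial_r|O|_r$ almost everywhere, which proves (a).

For (b), take $r(0)=1$. The hypothesis gives $r(s)\ge\frac12e^{-\Lambda s}$ for $s\le t$. By (2.8) at $r=0$,

$$\|[R,O(s)]\|\le2\varepsilon\sum_a\|\delta_aO(s)\|\le\frac{2\varepsilon}{r(s)}|O(0)|_1.$$

Duhamel's formula around the unitary evolution proves (b). ∎

### 2.4 Correlation functions for the vacuum and for coset states

Call ρ *$K$-summable*, with $K\ge1$, if it is the restriction of the Fock vacuum Ω of canonical annihilators $d_\mu=\sum_aw_{\mu a}\gamma_a$, where all absolute row and column sums of $w$ are at most $K$. Auxiliary modes, on which $H$ does not act, are allowed.

The vacuum and all local coset states

$$|g\rangle=\prod_x\Big(\cos\tfrac{\vartheta_x}2+e^{i\varphi_x}\sin\tfrac{\vartheta_x}2\;b_x^\dagger\Big)|0\rangle,\qquad g_x\in \mathrm{SO}(4)/\mathrm U(2)\cong S^2,\tag{2.9}$$

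are 2-summable. Thermal states of a translation-invariant summable one-particle operator also qualify at any positive temperature, by Araki–Wyss doubling [11] and the Wiener–Lévy theorem.

**Theorem 1.** Let ρ be $K$-summable and let $\tau\lambda e^{\Lambda t}\le c$. Then, for every $N$ and every choice of $k$ insertions,

$$|G_\tau-G|\le C\,k\,2^kK^2\,\tau\lambda\,e^{2\Lambda t}.\tag{2.10}$$

*Proof.* Odd correlations vanish, so let $k$ be even. Put

$$\eta=\tau\lambda e^{\Lambda t},\qquad W=U(t)^\dagger\mathcal T,\qquad\sigma=W\rho W^\dagger/Z_\tau.$$

*Step 1: the insertions.* Move each insertion $O_l$ from its time $t_l$ to the turning point. On the forward branch it becomes $\mathcal T(t,t_l)O_l\mathcal T(t,t_l)^{-1}$. On the backward branch it becomes the adjoint of the same expression for $O_l^\dagger$.

Since $|O_l|_1=2$, Lemma 2(b) bounds each transported operator by 2 and places it within $C\eta$ of its unitary counterpart. Hence

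$$|G_\tau-\sigma(B)|\le Ck2^k\eta,\qquad G=\rho(B),\qquad B=\prod_lU(t_l)^\dagger O_lU(t_l).$$

Lemma 2(a) with $R=0$, together with the Leibniz rule, gives

$$\sum_a\|\delta_aB\|\le2ke^{\Lambda t}.\tag{2.11}$$

*Step 2: the state.* The state σ is represented by the unit vector $\phi=W\Omega/\|W\Omega\|$. This vector is annihilated by $Wd_\mu W^{-1}$. Lemma 2(b) therefore yields

$$\|d_\mu\phi\|\le\|Wd_\mu W^{-1}-d_\mu\|\le CK\eta\qquad\text{for every }\mu.\tag{2.12}$$

The extensive normalization has dropped out of this estimate.

*Step 3: comparison with Ω.* We use a telescoping argument of the kind employed for quantum Lipschitz constants [12]. Let $P_\mu=d_\mu d_\mu^\dagger$. On even operators define

$$E_\mu B=P_\mu BP_\mu+d_\mu^\dagger Bd_\mu.$$

These maps are commuting contractions, and their product sends $B$ to $\rho(B)\mathbf 1$. Thus

$$B-\rho(B)=\sum_\mu B_\mu,\qquad B_\mu=(1-E_\mu)\prod_{\nu<\mu}E_\nu B.$$

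We have $P_\mu B_\mu P_\mu=0$, so $|\langle\phi,B_\mu\phi\rangle|\le2\|B_\mu\|\,\|d_\mu\phi\|$. The identity $(1-E_\mu)B=P_\mu[P_\mu,B]+d_\mu^\dagger[d_\mu,B]$ gives

$$\|B_\mu\|\le6\sum_a|w_{\mu a}|\,\|\delta_aB\|.$$

Summing over μ and using (2.11) and (2.12), we find $|\sigma(B)-\rho(B)|\le CkK^2\eta e^{\Lambda t}$. ∎

The form of (2.10) cannot be improved within the class (2.2).

**Proposition.** For every positive integer $t$ there are a Hamiltonian with $q=4$, $\lambda=2$ and a 2-summable state with the following property. For every $\tau=1/M$, one occupation number has an error of at least $\frac12\tanh(2^{t-3}\tau)$.

*Proof.* Let mode 0 be occupied with probability ½, and let all other modes be empty. During each unit time interval, give every mode α used so far two fresh modes $\beta,\beta'$. Let $H$ be the sum of the gates

$$H_\alpha=n_\alpha\big(\psi^\dagger_\beta\psi^\dagger_{\beta'}+\text{h.c.}\big).$$

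The exact value of $\langle n_0\rangle$ stays ½.

Since $:\!H_\alpha^2\!:\,=0$, a step equals $\prod_\alpha(1-i\tau H_\alpha)$. Over one interval, a gate with an occupied control multiplies the squared norm by $(1+\tau^2)^M$. It creates a pair with relative weight $\sin^2(M\arctan\tau)\ge\frac12$.

The branch $n_0=0$ has squared norm 1. Different gate histories end in orthogonal states. So the branch $n_0=1$ has squared norm $Z_1=\mathbb E(1+\tau^2)^{ML}$, where $L$ counts the occupied controls in the resulting branching process.

The mean population at least doubles in each interval, so $\mathbb EL\ge2^{t-1}$. Jensen's inequality gives $\log Z_1\ge2^{t-2}\tau$. Finally, the discrete value of $\langle n_0\rangle-\frac12$ is $\frac12\tanh(\frac12\log Z_1)$. ∎

## 3 Extension to arbitrary initial states

### 3.1 A necessary and sufficient condition for uniform convergence

A *test observable of degree $p$* is a sum $A=\sum_iP_i$ of hermitian Majorana monomials with $P_i^2=1$. Their supports are pairwise disjoint and have even size between 2 and $p$. The $P_i$ commute, and $\|A\|\le N$. Let $\langle A\rangle_\tau$ and $\langle A\rangle$ be the discrete and exact expectations at the turning point.

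**Theorem 2.** For a sequence of even states $\rho_N$, the following are equivalent.

(i) For all $p,q,\lambda,t$,

$$\lim_{\tau\to0}\ \limsup_{N\to\infty}\ \sup_{H,A}\ \frac1N\big|\langle A\rangle_\tau-\langle A\rangle\big|=0 .$$

The supremum is over Hamiltonians (2.2) and test observables of degree $p$.

(ii) For all $p$ and all $\delta>0$,

$$\limsup_{N\to\infty}\frac1N\log\ \sup_A\operatorname{Prob}_{\rho_N}\big(A-\rho_N(A)\ge\delta N\big)<0 .$$

Condition (ii) is exponential convergence in the sense of Ellis [13]. It holds for all quasi-free states without any decay assumption, including Fermi seas and gapless BCS states (Appendix A). The general idea that macroscopically fluctuating states are fragile is due to Shimizu and Miyadera [14].

*Proof.* Keep $W$, σ and ε from Section 2, and write $\rho=\rho_N$. We first show that

$$\big|\log\sigma(e^{zA})-\log\rho(e^{zA})\big|\le8N\varepsilon t\qquad\text{for }0\le z\le z_0:=2^{-p}e^{-\Lambda t}.\tag{3.1}$$

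The evolution $W$ has generator $\widetilde R=U^\dagger RU$. Lemma 2(a) and (2.4) give $|\widetilde R|_r\le|R|_1\le2N\varepsilon$ at $r=e^{-\Lambda t}$.

Conjugation by $e^{zA/2}$ is a flow of Lemma 2(a) with $H=0$ and a perturbation of size $[\![A]\!]\le2^p$. It reduces the radius by at most $2^pz$, so

$$\|e^{zA/2}\widetilde Re^{-zA/2}\|\le2N\varepsilon,\qquad\|e^{zA/2}W^{\pm1}e^{-zA/2}\|\le e^{2N\varepsilon t}.$$

Insert this into the numerator and denominator of

$$\sigma(e^{zA})=\frac{\|e^{zA/2}W\rho^{1/2}\|_{\rm HS}^2}{\|W\rho^{1/2}\|_{\rm HS}^2}.$$

This proves (3.1).

*(ii) implies (i).* Given δ, condition (ii) and $\|A\|\le N$ provide a $z\in(0,z_0]$ such that, for all large $N$ and all $A$,

$$\log\rho(e^{zA})\le z\rho(A)+z\delta N+\log2.$$

Jensen's inequality and (3.1), applied to $\pm A$, give

$$|\sigma(A)-\rho(A)|\le\delta N+\frac{8N\varepsilon t+\log2}{z}.\tag{3.2}$$

It remains to transport this estimate to time $t$. Let $Y=\sum_{S\neq\emptyset}y_SP_S$ be even and hermitian, of degree at most $p$, with

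$$\|Y\|_{\rm loc}:=\max_a\sum_{S\ni a}|y_S|\le1.$$

Assign successively to each $S$ a set $J_S\subset[0,p]$ of length $|y_S|$, disjoint from the sets already assigned to supports that meet $S$. This is possible because those sets have total length at most $p-|y_S|$. Then $Y=\int_0^pA_v\,dv$, where

$$A_v=\sum_{S:\,v\in J_S}\operatorname{sgn}(y_S)P_S$$

is a test observable.

Define

$$e_p(s)=\limsup_{\tau\to0}\ \limsup_{N\to\infty}\ \sup_{H,Y}\frac1N\big|(\sigma-\rho)\big(U(s)^\dagger YU(s)\big)\big| .$$

By (3.2) and the decomposition of $Y$, we have $e_p(0)=0$ for every $p$.

Counting overlapping supports gives $\|[H,Y]\|_{\rm loc}\le2(p+q)\lambda\|Y\|_{\rm loc}$. Consider the Dyson series for $Y$ over a time $s'-s\le1/(8q\lambda)$. Its $l$-th term has degree at most $p+lq$ and local norm at most

$$\frac{(2\lambda(s'-s))^l}{l!}\prod_{i=1}^l(p+iq)\le2^{p-l}.$$

Since $\|Y\|\le N\|Y\|_{\rm loc}$, for every $L$ we obtain

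$$e_p(s')\le\sum_{l\le L}2^{p-l}e_{p+lq}(s)+2^{p+1-L}.$$

So the vanishing of all $e_p$ passes from $s$ to $s'$. Finitely many such intervals give $e_p(t)=0$, which implies (i).

*(i) implies (ii).* Suppose (ii) fails. Then, along a subsequence, there are test observables with

$$\operatorname{Prob}\big(A-\rho(A)\ge\delta N\big)\ge e^{-o(N)}.\tag{3.3}$$

Each $P_i$ shares a mode with at most $p$ others. We can therefore split $A$ into a bounded number of sums, each having at most $N/(p+1)$ terms that act on disjoint sets of modes. By the union bound, one of these sums satisfies (3.3) with a smaller δ. We call it $A$ again.

There are now enough unused modes to give each $P_i$ a private extra mode $\beta_i$. On the modes of $P_i$ together with $\beta_i$, both $P_i$ and $2n_{\beta_i}-1$ are involutions that are traceless in each parity sector. Hence

$$e^{-iF_i}P_ie^{iF_i}=2n_{\beta_i}-1$$

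for some even hermitian $F_i$ on these modes with $\|F_i\|\le\pi$.

Take $H=\sum_iF_i$, without its constant term, for one unit of time. Then take $H=\sum_in_{\beta_i}$ for an integer time $t'$. The degree and strength of this Hamiltonian depend only on $p$, and the Hamiltonian does not depend on τ. Measure $A'=\sum_i(2n_{\beta_i}-1)$. Its exact expectation is $\rho(A)$.

Let σ now refer to the first unit of time only. After that stage, the discrete distribution of $A'$ is the distribution of $A$ in σ. Each later step equals $\prod_i(1-i\tau n_{\beta_i})$. The second stage therefore reweights the distribution by $e^{zA'}$, where

$$z=\frac{t'}{2\tau}\log(1+\tau^2)\in\Big[\frac{t'\tau}4,\frac{t'\tau}2\Big].$$

For small τ, (3.1) applies to the first stage. Convexity, (3.1) and (3.3) give

$$\langle A'\rangle_\tau=\partial_z\log\sigma(e^{zA})\ge\frac1z\log\sigma(e^{zA})\ge\rho(A)+N\Big(\delta-\frac{C_p}{t'}-o(1)\Big).$$

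Choose $t'>2C_p/\delta$. For every sufficiently small $\tau=1/M$, the limiting error per mode is then at least $\delta/2$. This contradicts (i). ∎

### 3.2 The weight induced on the coset and spurious symmetry breaking

Consider a mixture $\rho=\int d\nu(g)\,|g\rangle\langle g|$ of the states (2.9). By linearity,

$$G_\tau[\rho]=\frac{\int d\nu(g)\,Z_\tau(g)\,G_\tau[g]}{\int d\nu(g)\,Z_\tau(g)} .\tag{3.4}$$

Theorem 1 controls each $G_\tau[g]$. The exact theory has $Z(g)=1$, so the remaining error lies in the weight $Z_\tau(g)$.

**Theorem 3.** (a) If $\tau\lambda e^{\Lambda t}\le c$, then for every $g$,

$$\Big|\log Z_\tau(g)-\tau\int_0^t\langle g|U(s)^\dagger Q\,U(s)|g\rangle\,ds\Big|\le CN\tau^2\lambda^3t\,e^{2\Lambda t},$$

where $Q$ is formed from $H(s)$.

(b) Let (2.1) be translation invariant on a torus, with a constant real seed $j$. Let ρ be the average over φ of the uniform state (2.9) with angles $(\vartheta,\varphi)$. Assume that

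$$\kappa:=j\sin\vartheta\,\Big[2h_{xx}+2V_{xx}+4(1-\cos\vartheta)\sum_{y\ne x}V_{xy}\Big]\neq0 .$$

Then, for $0<\tau\le t\le t_0$ and every volume,

$$\langle b_x\rangle=O(t),\qquad\operatorname{Re}\langle b_x\rangle_\tau=\frac{\sin\vartheta}2\,\frac{I_1(\xi)}{I_0(\xi)}+O(t),\qquad \xi=\kappa N_x\tau t .\tag{3.5}$$

Here $I_0,I_1$ are modified Bessel functions. The time $t_0$ and the error constants depend only on λ and on a lower bound for $|\kappa|$.

For $j\sin\vartheta\ne0$, the condition on κ excludes only one value of the chemical potential contained in $h_{xx}$.

*Proof.* (a) Let $\rho_\tau(s)$ be the normalized state evolved by (2.6), and let $s'$ be the time since the current step began. Lemma 1 gives

$$\frac{d}{ds}\log Z_\tau=\rho_\tau(s)\big(-i(R-R^\dagger)\big)=2s'\rho_\tau(s)(Q)+O(N\lambda^3\tau^2).$$

The operator $Q$ has degree at most $2q$, and $\|Q\|_*\le CN\lambda^2$. The proof of Theorem 1 applies at every time $s$, including times inside a step. So replacing $\rho_\tau(s)(Q)$ by its exact value costs $CN\lambda^3\tau e^{2\Lambda t}$.

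The exact value varies by at most $\tau\|[H,Q]\|\le CN\lambda^3\tau$ within a step. Since $2s'$ has mean τ over a step, integration proves (a).

(b) Write $H=H_0+J+J^\dagger$ with $J=j\sum_xb_x^\dagger$. The part of $Q$ that changes the particle number is $[H_0,J]+\text{h.c.}$ The remaining part has an expectation independent of φ.

In a state (2.9), operators that are odd on some site have zero expectation. Using also $b_x^\dagger n_x=0$, we find

$$\langle[H_0,b_x^\dagger]\rangle=\langle b_x^\dagger\rangle\Big[2h_{xx}+2V_{xx}+4\sum_{y\ne x}V_{xy}\langle n_y\rangle\Big].$$

Here $\langle b_x\rangle=\frac12\sin\vartheta\,e^{i\varphi}$ and $\langle n_y\rangle=1-\cos\vartheta$. Thus $\langle Q\rangle=\text{const}+N_x\kappa\cos\varphi$, and part (a) yields

$$\log Z_\tau(\varphi)=\text{const}+\xi\cos\varphi+O(\beta),\qquad\beta=C|\xi|t .$$

In each component, both the exact and the discrete pair amplitudes equal $\frac12\sin\vartheta\,e^{i\varphi}+O(t)$. This proves the first formula of (3.5).

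For the second, let $X=1-\operatorname{sgn}(\xi)\cos\varphi\ge0$. Let $\mathbb E$ be the average with weight $e^{\xi\cos\varphi}$, and let $\mathbb E'$ be the average with weight $Z_\tau(\varphi)$. Their density ratio lies between $e^{-2\beta}$ and $e^{2\beta}$. Laplace's estimate gives $\mathbb Ee^{|\xi|X/2}\le C$, and hence $\mathbb EX\le C/|\xi|$.

- If $\beta\le1$, then $|\mathbb E'X-\mathbb EX|\le(e^{2\beta}-1)\mathbb EX\le Ct$.
- If $\beta>1$, Jensen's inequality gives $\mathbb E'X\le(4\beta+C)/|\xi|\le Ct$, and also $\mathbb EX\le Ct$.

In both cases $\mathbb E'\cos\varphi=I_1(\xi)/I_0(\xi)+O(t)$. Inserting this into (3.4) finishes the proof. ∎

Fix a small $t$. If $\tau\to0$ first, the pair amplitude in (3.5) is $O(t)$, as it should be. If $N_x\to\infty$ first, its real part has modulus $\frac12\sin\vartheta+O(t)$, however small τ is. The time step has then selected a phase of the condensate.

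## 4 Summary and conclusion

Started from the vacuum, the discrete path integral of [1] approximates the exact dynamics to first order in the time step, uniformly in the volume. This holds at all couplings and times, for contact and for summable long-ranged interactions. For general initial states, exponential concentration is exactly the condition for uniform convergence of intensive observables.

For mixtures over the coset, the discretization adds a weight whose logarithm is of order $\tau N$. Formula (3.4) also gives the remedy: divide each component by its own $Z_\tau(g)$ before averaging. Theorem 1 then restores the bound (2.10) for the whole mixture.

These results concern the path integral and its exact transformations. They do not justify the later saddle point and gradient approximations of [1], and they do not cover the non-summable Coulomb potential. The example with exponential error growth uses time-dependent couplings of unrestricted range. We do not claim that this growth is necessary for contact interactions.

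## Appendix A: Concentration in quasi-free states

We verify condition (ii) by a martingale argument, analogous to the one in [15] for determinantal measures.

Let Γ be the covariance matrix of a quasi-free state. It is real and antisymmetric, with $\|\Gamma\|\le1$. For a test observable with supports $S_i$, Wick's rule gives

$$\rho(A)=\sum_i\pm\operatorname{Pf}\Gamma_{S_i}.$$

Pair the indices within each $S_i$, and measure the resulting commuting operators $i\gamma_a\gamma_{a'}$ one after another. There are at most $N$ of them, and their outcomes determine $A$.

After each measurement the conditional state is again quasi-free. Outside the two measured rows and columns, its covariance changes by a matrix of rank at most two [16]. The full change $\Gamma'-\Gamma$ therefore has rank at most 6 and trace norm at most 12.

The $S_i$ are disjoint, so pinching gives

$$\sum_i\|(\Gamma'-\Gamma)_{S_i}\|_1\le12.$$

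A Pfaffian of size at most $p$ is Lipschitz on the unit ball. Each measurement thus changes the conditional expectation of $A$ by at most $C_p$. Azuma's inequality yields

$$\operatorname{Prob}\big(A-\rho(A)\ge\delta N\big)\le\exp\Big(-\frac{\delta^2N}{2C_p^2}\Big),$$

which is condition (ii).
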